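\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Integrability of transported Gaussian densities]{Sharp integrability of transported Gaussian densities for the 1d quintic nonlinear Schr\"odinger equation}
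\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_s$ be the Gaussian measure with covariance $(1-\p_x^2)^{-s}$ on the torus, and let $G_s(t,\cdot)$ be the density of its image under the flow of the defocusing quintic Schr\"odinger equation. For $s>\frac32$, Knezevitch found an explicit continuous formula for $G_s$, proved $L^p$ bounds under an energy cutoff, and asked whether they hold without cutoff. We extend the formula to all $s>1$ and show that, with no cutoff, $\log G_s$ has a stretched exponential moment. We then answer the question: for every $s>\frac12$ with $s\neq1$, every $t\ne0$ and every $p>1$, the transported measure has no $L^p$ density, even under an arbitrarily small mass cutoff. For $s>1$, a renormalized energy cutoff restores the $L^p$ bounds if and only if $s>\frac54$. For $s=1$ and mass at most $m$, the critical exponent is $p=1+\frac3{16m^2}$ for almost every time.
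\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of Gaussian measures transported by Hamiltonian PDEs goes back to Tzvetkov \cite{Tz}. This paper determines the Lebesgue spaces that contain the resulting densities for the equation
\begin{equation}\label{NLS}
i\p_tu+\p_x^2u=F(u):=|u|^4u,\qquad (t,x)\in\R\times\T,\quad \T=\R/2\pi\Z .
\end{equation}
Integrals over $\T$ are taken with respect to $\frac{dx}{2\pi}$. We write $u=\sum_ku_ke^{ikx}$ and $\|u\|_{H^s}^2=\sum_k\jb k^{2s}|u_k|^2$. The conserved mass and energy are
\[
M(u)=\|u\|_{L^2}^2,\qquad H(u)=\|\p_xu\|_{L^2}^2+\tfrac13\|u\|_{L^6}^6 .
\]

\subsection{Setting of the problem}
Let $(g_k)$ be independent complex Gaussian variables with $\mathbb E|g_k|^2=1$, and let $\mu_s$ be the law of $\sum_kg_k\jb k^{-s}e^{ikx}$. This measure is carried by $H^\sigma(\T)$ for $\sigma<s-\frac12$. Equation \eqref{NLS} is locally well-posed in $H^\sigma$ for $\sigma>0$ by Bourgain \cite{B93}, and globally well-posed in the same range by the recent work of Xu, Yang and Zhang \cite{XYZ}. Denoting the flow by $\Phi(t)$, the transported measure $\Phi(t)_\#\mu_s$ is therefore defined for all $s>\frac12$. We use \cite{XYZ} only to give a meaning to this object when $s\le1$.

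If $\Phi(t)_\#\mu_s=G\mu_s$ with $G\in L^p(\mu_s)$ and $p>1$, then an event of probability $\delta$ has probability $O(\delta^{1-1/p})$ at time $t$. This is what allows a quasi-invariant measure to replace an invariant one in Bourgain's globalization argument, as in \cite{K3}. It is thus natural to ask for which $s$ and $p$, and under which conserved cutoffs, such a bound holds.

\subsection{Formal computation and main results}
Let $\Pi_N$ be the projector on frequencies $|k|\le N$, and let $\Phi_N(t)$ be the flow of $i\p_tu+\p_x^2u=\Pi_NF(\Pi_Nu)$. Formally $\mu_s$ is proportional to $e^{-\|u\|_{H^s}^2}du$, and the flow preserves $du$. For $\Phi_N$, Liouville's theorem makes this rigorous \cite[Section 5]{K1}:
\begin{equation}\label{GN}
\Phi_N(t)_\#\mu_s=G_{s,N}(t,\cdot)\mu_s,\qquad G_{s,N}(t,u)=e^{-\Delta_N(-t,u)},
\end{equation}
where
\[
\Delta_N(t,u):=\|\Pi_N\Phi_N(t)u\|_{H^s}^2-\|\Pi_Nu\|_{H^s}^2 .
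\]
(A factor $\frac12$ appears in the exponents of \cite{K1}; it corresponds to $\mathbb E|g_k|^2=2$.)

Quasi-invariance for \eqref{NLS} was proved for even integers $s$ by Planchon, Tzvetkov and Visciglia \cite{PTV}; see also \cite{GLT} for bounds on the densities. Our starting point is the paper of Knezevitch \cite{K1}. For $s>\frac32$ he shows that $G_{s,N}$ converges to an explicit continuous density $G_s$, which lies in every $L^p$ space on the sets $\{M+H\le R\}$, and he asks whether $G_s\in L^p(\mu_s)$ for $p>1$. He later obtained quasi-invariance for $s>\frac9{10}$, without information on the density \cite{K2}, and $L^p$ bounds under a renormalized energy cutoff for $s>\frac{1+\sqrt{17}}4\approx1.28$ \cite{K3}. Bounds without cutoff are left open in all three papers.

Our first result extends the main theorem of \cite{K1} from $s>\frac32$ to $s>1$, and adds an integrability statement that needs no cutoff.

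\begin{thm}\label{thm1}
Let $s>1$ and $\max(\frac s2,s-1)<\sigma<s-\frac12$. There are continuous polynomials $R_s,Q_s$ on $H^\sigma(\T)$ such that, for all $t\in\R$, we have $\Phi(t)_\#\mu_s=G_s(t,\cdot)\mu_s$ with
\[
G_s(t,u)=\exp\Big(R_s(\Phi(-t)u)-R_s(u)-\int_0^{-t}Q_s(\Phi(\tau)u)\,d\tau\Big).
\]
The densities $G_{s,N}(t,\cdot)$ converge to $G_s(t,\cdot)$ uniformly on bounded sets of $H^\sigma$, and
\[
|\log G_s(t,u)|\le C(1+|t|)^C(1+\|u\|_{H^\sigma})^C .
\]
Moreover there is $\theta=\theta(s)>0$ such that
\begin{equation}\label{orlicz}
\int\big(1+G_s(t,u)\big)\exp\big(|\log G_s(t,u)|^\theta\big)\,d\mu_s(u)<\infty .
\end{equation}
In particular, both relative entropies between $\mu_s$ and $\Phi(t)_\#\mu_s$ are finite.
\end{thm}

The second result answers the question of \cite{K1}. It shows that \eqref{orlicz} fails for $\theta=1$, and it covers every $s$ for which $\mu_s$ lives on functions, apart from the Gibbs exponent.

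\begin{thm}\label{thm2}
Let $s>\frac12$, $s\neq1$, $t\ne0$, $m>0$ and $p>1$. Then $\Phi(t)_\#(\one_{\{M\le m\}}\mu_s)$ does not have a density in $L^p(\mu_s)$. A fortiori, neither does $\Phi(t)_\#\mu_s$.
\end{thm}

To restore integrability we use, as in \cite{TV,K3}, the renormalized energy
\[
\cE_N(u):=\|\Pi_Nu\|_{H^1}^2-\sum_{|k|\le N}\jb k^{2-2s}+\tfrac13\|\Pi_Nu\|_{L^6}^6,
\]
which is conserved by $\Phi_N$. For $s>\frac32$, its limit is $M+H$ minus a constant.

\begin{thm}\label{thm3}
Let $s>1$, $t\neq0$, $R\in\R$ and $1<p<\infty$. Then
\[
\sup_N\int_{\{\cE_N\le R\}}G_{s,N}(t,u)^p\,d\mu_s(u)<\infty\quad\Longleftrightarrow\quad s>\tfrac54 .
\]
If $s>\frac54$, then $\cE_N$ converges almost surely to a function $\cE$, and $\mu_{s,R}:=\one_{\{\cE\le R\}}\mu_s$ satisfies $\Phi(t)_\#\mu_{s,R}=G_s(t,\cdot)\mu_{s,R}$. Furthermore $G_s(t,\cdot)\in L^p(\mu_{s,R})$, and $G_{s,N}(t,\cdot)\to G_s(t,\cdot)$ in $L^p(\mu_{s,R})$.
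\end{thm}

Finally, the Gibbs measure $e^{-\frac13\|u\|_{L^6}^6}\mu_1$ is invariant \cite{B94}. Hence $\Phi(t)_\#\mu_1$ has the density
\[
G_1(t,u)=\exp\big(\tfrac13\|\Phi(-t)u\|_{L^6}^6-\tfrac13\|u\|_{L^6}^6\big),
\]
and the exponent $s=1$ is a true exception to Theorem \ref{thm2}.

\begin{thm}\label{thm4}
Let $m>0$ and $p_m:=1+\frac3{16m^2}$. If $1<p<p_m$, then $G_1(t,\cdot)$ is bounded in $L^p(\one_{\{M\le m\}}\mu_1)$, uniformly in $t\in\R$. For almost every $t$, it does not belong to $L^p(\one_{\{M\le m\}}\mu_1)$ for any $p>p_m$. In particular, for almost every $t$, it belongs to no $L^p(\mu_1)$ with $p>1$.
\end{thm}

For the positive results we combine the normal form of \cite{K1} with the $I$-method \cite{CKSTT1,B04}. The normal form is applied only to high frequencies, while the low ones are controlled by the energy. This is what closes the gap between $\frac{1+\sqrt{17}}4$ and $\frac54$.

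Theorem \ref{thm2} is proved differently. A large deviation argument shows that an $L^p$ density would force the resonant part of \eqref{NLS} to amplify the squared $\dot H^s$ norm by at most $\frac p{p-1}$, for the given time and mass. Here we dilate the frequencies, as in \cite{CKSTT2}. Next, the number of resonances diverges logarithmically, a fact used by Kishimoto \cite{Ki} to show that the flow is not smooth on $L^2$. Because of this divergence, arbitrarily long orbits of the continuous resonant equation of \cite{FGH,BGHS,Fe} fit into a fixed time and an arbitrarily small mass. Lastly we show that this equation amplifies the $\dot H^s$ norm without bound when $s\ne1$. The mechanism is a small wave packet that slowly orbits a Gaussian in phase space.

\medskip\noindent\textbf{Organization of the paper.}
Section \ref{sec:nf} contains the normal form and the a priori bounds. Theorems \ref{thm1}--\ref{thm4} are proved in this order in Sections \ref{sec:transport}--\ref{sec:gibbs}, assuming two deterministic statements. The first, Proposition \ref{prop:multi}, is proved in Section \ref{sec:multi}. The second, Proposition \ref{prop:RS}, is proved in Sections \ref{sec:limit} and \ref{sec:CR}.

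\subsection{Further remarks}

\begin{rem}
The proof of Theorem \ref{thm2} excludes every inequality $\mu_s(A)\le C\mu_s(\Phi(t)A)^\theta$, with $\theta>0$, for Borel sets $A\subset\{M\le m\}$. Thus the energy cutoff in the quantitative quasi-invariance estimates of \cite[Section 8]{K1} cannot be replaced by a mass cutoff.
\end{rem}

\begin{rem}
For $s=1$ we do not decide the endpoint $p=p_m$, nor whether exceptional times $t\neq0$ exist. We make no claim about the best $\theta$ in \eqref{orlicz}, or about \eqref{orlicz} for $s<1$.
\end{rem}

\section{Normal form reduction and modified energies}\label{sec:nf}

For $\phi:\R\to\R$ and $\vec k=(k_1,\dots,k_6)$ with $k_1-k_2+\dots-k_6=0$, put
\[
\psi_\phi(\vec k)=\sum_{j=1}^6(-1)^{j-1}\phi(k_j),\qquad \Omega(\vec k)=\sum_{j=1}^6(-1)^{j-1}k_j^2,\qquad v_{\vec k}=v_{k_1}\overline{v_{k_2}}\cdots v_{k_5}\overline{v_{k_6}} .
\]
All sums over $\vec k$ are subject to this linear constraint. We call $(-1)^{j-1}$ the \emph{signature} of the $j$-th slot. With $\Pi_\infty=\mathrm{Id}$, define for $N\in\N\cup\{\infty\}$
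\begin{gather*}
E_\phi(v)=\sum_k\phi(k)|v_k|^2,\qquad R_\phi(v)=\frac13\Re\sum_{\Omega\ne0}\frac{\psi_\phi}\Omega v_{\vec k},\\
Q_{\phi,N}(v)=-\frac13\Im\sum_{\Omega=0}\psi_\phi v_{\vec k}+dR_\phi(v)[-i\Pi_NF(v)].
\end{gather*}
Let $N\in\N$ and $v(t)=\Pi_N\Phi_N(t)u$. Then $i\p_tv+\p_x^2v=\Pi_NF(v)$, so $M(v)$ and $H(v)$ are constant. Symmetrization gives $\frac d{dt}E_\phi(v)=-\frac13\Im\sum\psi_\phi v_{\vec k}$. The linear part of the equation contributes $-i\Omega v_{\vec k}$ to $\frac d{dt}v_{\vec k}$. Therefore, as in \cite[Section 2]{K1},
\begin{equation}\label{nf}
\frac d{dt}\big(E_\phi(v)+R_\phi(v)\big)=Q_{\phi,N}(v).
\end{equation}

Given $\sigma>\frac12$ and $L\ge1$, set
\[
\omega(k)=\jb k(1+|k|/L)^{\sigma-1},\qquad \|v\|_X=\|\omega(k)v_k\|_{\ell^2},\qquad\|v\|_W=\|v_k\|_{\ell^1}.
\]
Let $\omega_Z$ and $\|\cdot\|_Z$ be defined like $\omega$ and $\|\cdot\|_X$, with $\min(\sigma,1)$ in place of $\sigma$. Implicit constants never depend on $L$ or $N$.

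\begin{prop}\label{prop:multi}
Let $\sigma>\frac12$, $0\le\gamma<\min(2\sigma,4\sigma-2)$ and $\eps>0$. Let $\phi\in C^2(\R)$ satisfy $|\phi''(\xi)|\lesssim\jb{\xi/L}^\gamma$, and assume that $L=1$ or that $\phi=0$ on $[-L,L]$. Then
\[
\sum_{\vec k}\frac{|\psi_\phi|}{\jb\Omega}\prod_{j=1}^6|f^j_{k_j}|\lesssim L^{-2+\eps}\sum_{\rm perm}\|f^1\|_X\|f^2\|_X\Big(\prod_{j=3}^6\|f^j\|_W+\|f^3\|_Z\|f^4\|_Z\|f^5\|_{L^2}\|f^6\|_{L^2}\Big),
\]
where the sum on the right is over the permutations of the six functions.
\end{prop}

The proof is given in Section \ref{sec:multi}. The weights satisfy $\omega(k+k')\lesssim\omega(k)+\omega(k')$. Hence $\|F(v)\|_Y\lesssim\|v\|_W^4\|v\|_Y$ for $Y=X,Z,L^2,W$, and Proposition \ref{prop:multi} gives
\begin{equation}\label{RQ}
|R_\phi(v)|+|Q_{\phi,N}(v)|\lesssim L^{-2+\eps}\|v\|_X^2\big(1+\|v\|_W^4+\|v\|_Z^2\|v\|_{L^2}^2\big)^2 .
\end{equation}
Treating $|k|\le L$ and $|k|>L$ separately, we also have
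\begin{equation}\label{W}
\|v\|_W^2\lesssim\|v\|_{L^2}\|v\|_Z+L^{-1}\|v\|_Z^2 .
\end{equation}
The value $\gamma=2s-2$ is admissible exactly when $\sigma>\max(\frac s2,s-1)$.

\begin{prop}\label{prop:apriori}
Let $s,\sigma$ be as in Theorem \ref{thm1} and $\eps>0$. There are $c,C>0$ with the following property. Let $m,E,L\ge1$, $T>0$ and $N\in\N$, and suppose that $v_0=\Pi_Nu$ satisfies
\[
M(v_0)\le m,\qquad\|v_0\|_X^2+\|v_0\|_{L^6}^6\le E,\qquad(1+T)m^2E^2\le cL^{2-\eps}.
\]
Then, for $|t|\le T$, we have $\|\Pi_N\Phi_N(t)u\|_X^2\le CE$ and $|\Delta_N(t,u)|\le CL^{2s-2}E$.
\end{prop}

\begin{proof}
Fix a smooth even $\chi$, with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_L=\chi(\cdot/L)$ and
\[
\phi_1=\chi_L\jb\xi^2+(1-\chi_L)L^{2-2\sigma}|\xi|^{2\sigma}.
\]
Then $C_0^{-1}\omega^2\le\phi_1\le C_0\omega^2$ for some $C_0\geq1$. The function $\phi=\phi_1-\jb\xi^2$ satisfies the assumptions of Proposition \ref{prop:multi} with $\gamma=2(\sigma-1)_+$, and
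\[
E_{\phi_1}(v)+\tfrac13\|v\|_{L^6}^6=M(v)+H(v)+E_\phi(v).
\]
The left side is initially at most $C_0E$. As long as $\|v\|_X^2\le4C_0^2E$, the bracket in \eqref{RQ} is $O(mE)$, by \eqref{W} and $E\le L$. By \eqref{nf}, the left side then varies by $O((1+T)L^{-2+\eps}m^2E^3)=O(cE)$. For small $c$ this gives $\|v\|_X^2\le2C_0^2E$, and the first bound follows by continuity.

Next write $\jb\xi^{2s}=\chi_L\jb\xi^{2s}+L^{2s-2}\phi_2$. The first term is $O(L^{2s-2}\omega^2)$, so it contributes $O(L^{2s-2}E)$ to $\Delta_N$. The function $\phi_2$ satisfies the assumptions of Proposition \ref{prop:multi} with $\gamma=2s-2$, so $E_{\phi_2}(v)$ varies by $O(E)$.
\end{proof}

\begin{cor}\label{cor:poly}
For $s,\sigma$ as above, uniformly in $N\in\N$,
\[
\|\Phi_N(t)u\|_{H^\sigma}+|\Delta_N(t,u)|\le C(1+|t|)^C(1+\|u\|_{H^\sigma})^C .
\]
\end{cor}

\begin{proof}
Let $A=1+\|u\|_{H^\sigma}$. We can take $m=A^2$ and $E=CA^6L^{2(1-\sigma)_+}$. Since $4(1-\sigma)_+<2-\eps$ for small $\eps$, the last assumption of Proposition \ref{prop:apriori} holds when $L$ is a large power of $C(1+|t|)A$. It remains to note that $\|v\|_{H^\sigma}\lesssim L^{(\sigma-1)_+}\|v\|_X$, and that the modes $|k|>N$ evolve linearly.
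\end{proof}

\section{The density of the transported measure}\label{sec:transport}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\phi=\jb\xi^{2s}$, $R_s=R_\phi$ and $Q_s=Q_{\phi,\infty}$. By Proposition \ref{prop:multi} with $L=1$, these are continuous polynomials on the algebra $H^\sigma$.

Consider a compact time interval on which $\Phi(\tau)u$ exists. Duhamel's formula, Corollary \ref{cor:poly} and Gronwall's lemma give
\[
\|\Phi(t)u-\Phi_N(t)u\|_{H^\sigma}\lesssim\sup_\tau\|F(\Phi(\tau)u)-\Pi_NF(\Pi_N\Phi(\tau)u)\|_{H^\sigma}.
\]
The right side tends to zero, because $\Pi_N\to\mathrm{Id}$ uniformly on compact sets. So $\Phi$ inherits the bound of Corollary \ref{cor:poly} and is global. The same inequality then shows that $\Phi_N\to\Phi$ uniformly on compact subsets of $\R\times H^\sigma$.

Integrating \eqref{nf}, we find that $\Delta_N(t,u)$ converges, uniformly on compact sets, to
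\[
\Delta(t,u):=R_s(u)-R_s(\Phi(t)u)+\int_0^tQ_s(\Phi(\tau)u)\,d\tau .
\]
Applying this with a slightly smaller $\sigma$ gives uniform convergence on bounded sets of $H^\sigma$. Since $G_s(t,u)=e^{-\Delta(-t,u)}$, the convergence of $G_{s,N}$ and the pointwise bound follow.

By \eqref{GN}, we have $\int G_{s,N}|\log G_{s,N}|\,d\mu_s=\int|\Delta_N(t,u)|\,d\mu_s$, which is bounded in $N$. Thus $(G_{s,N})$ is uniformly integrable and converges to $G_s$ in $L^1(\mu_s)$. For bounded continuous $f$ we may now let $N\to\infty$ in $\int f\circ\Phi_N(t)\,d\mu_s=\int fG_{s,N}\,d\mu_s$. This gives $\Phi(t)_\#\mu_s=G_s\mu_s$.

Finally $G_s(t,\Phi(t)u)=e^{\Delta(t,u)}$. So the integral in \eqref{orlicz} equals
\[
\int\big(e^{|\Delta(-t,u)|^\theta}+e^{|\Delta(t,u)|^\theta}\big)\,d\mu_s,
\]
which is finite by Fernique's theorem when $\theta C<2$.
\end{proof}

\section{Failure of the $L^p$ bounds under a mass cutoff}\label{sec:mass}

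The resonant system associated with \eqref{NLS} is
\begin{equation}\label{RS}
i\p_\tau a_k=\sum_{\substack{k_1-k_2+k_3-k_4+k_5=k\\ \Omega(k_1,\dots,k_5,k)=0}}a_{k_1}\overline{a_{k_2}}a_{k_3}\overline{a_{k_4}}a_{k_5},\qquad k\in\Z .
\end{equation}
Write $|a|_s^2=\sum_k|k|^{2s}|a_k|^2$. Call a solution \emph{regular} if it is continuous in time for the norm $\sum_k\jb k^{s+1}|a_k|$. The following statement is proved in Sections \ref{sec:limit} and \ref{sec:CR}.

\begin{prop}\label{prop:RS}
Let $s>\frac12$, $s\ne1$, and $t,m,\Lambda>0$. There is a regular solution of \eqref{RS} on $[0,t]$ with $\|a(0)\|_{\ell^2}^2<m$ and $|a(t)|_s>\Lambda|a(0)|_s$.
\end{prop}

After a dilation of the frequencies, such solutions approximate \eqref{NLS}. We need the approximation to be stable under rough perturbations.

\begin{lem}\label{lem:noise}
Let $a$ be a regular solution on $[0,t]$ and $0<\sigma\le\frac1{10}$. For $n\in\N$ put $V_n(\tau)=\sum_ka_k(\tau)e^{inkx-in^2k^2\tau}$. If $n$ is large and $\|Y\|_{H^\sigma}\le n^{-6\sigma}$, then
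\[
\|\Phi(t)(V_n(0)+Y)-V_n(t)\|_{L^2}\lesssim n^{-6\sigma}.
\]
\end{lem}

\begin{proof}
Define $U$ like $V_n$, with $a_k$ replaced by
\[
a_k+n^{-2}\sum_{\substack{k_1-k_2+k_3-k_4+k_5=k\\ \Omega\ne0}}\frac{e^{-in^2\Omega\tau}}\Omega\,a_{k_1}\overline{a_{k_2}}a_{k_3}\overline{a_{k_4}}a_{k_5}.
\]
Consider the algebra $W_n$ with norm $\sum_k\jb{k/n}|f_k|$. In $W_n$, the function $U$ is bounded and $U-V_n=O(n^{-2})$. The time derivative of the exponentials in the correction produces exactly the nonresonant part of $F(V_n)$. Hence $i\p_\tau U+\p_x^2U=F(U)+O(n^{-2})$ in $W_n$.

Let $X^{\sigma,b}$ be the Bourgain space, with norm $\|\jb k^\sigma\jb{\lambda+k^2}^b\widehat u(\lambda,k)\|_{\ell^2L^2}$. By \cite{B93}, there is $b\in(\frac12,1)$ such that
\begin{equation}\label{bourgain}
\|u_1\overline{u_2}u_3\overline{u_4}u_5\|_{X^{\sigma,b-1}}\lesssim\prod_j\|u_j\|_{X^{\sigma,b}} .
\end{equation}
Let $H_n$ and $X_n$ be $H^\sigma$ and $X^{\sigma,b}$ with $\jb k^\sigma$ replaced by $\jb{k/n}^\sigma$. This decreases the norms, by a factor at most $n^\sigma$. Multiplication by a bounded subset of $W_n$ is bounded on $H_n$, uniformly in $n$. Also $U$ is bounded in $X_n([0,t])$, since $U$ and $(i\p_\tau+\p_x^2)U$ are bounded in $H_n$.

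We look for the solution in the form $U+w$, with $\|w(0)\|_{H_n}\lesssim n^{-6\sigma}$. Let $I\subset[0,t]$ be an interval starting at $\tau_0$, with $|I|\le1$. In $F(U+w)-F(U)$, we estimate the terms linear in $w$ in $L^2(I;H_n)$, and the others by \eqref{bourgain}. The Duhamel map $\Psi$ for $w$ then satisfies, in the norm of $X_n(I)$,
\[
\|\Psi w\|\lesssim\|w(\tau_0)\|_{H_n}+n^{-2}+|I|^{1/2}\|w\|+n^{5\sigma}(\|w\|^2+\|w\|^5),
\]
together with the corresponding difference estimate. If $|I|$ is small, independently of $n$, and $n$ is large, then $\Psi$ is a contraction on a ball of radius $O(n^{-6\sigma})$. A number of steps independent of $n$ covers $[0,t]$.
\end{proof}

We also use a standard consequence of the Cameron--Martin theorem. For $V\in H^s$ and every symmetric Borel set $B$,
\begin{equation}\label{CM}
\mu_s(V+B)\ge e^{-\|V\|_{H^s}^2}\mu_s(B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
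Complex conjugation preserves $\mu_s$ and reverses time, so we may assume $t>0$. Suppose that $\Phi(t)_\#(\one_{\{M\le m\}}\mu_s)=G\mu_s$ with $G\in L^p(\mu_s)$. Let $a$ be a regular solution on $[0,t]$ with $\|a(0)\|_{\ell^2}^2<m$.

Fix $0<\sigma_0<\min(\frac1{10},s-\frac12)$. There is $\kappa>0$ such that
\[
\mu_s(\|Y\|_{H^{\sigma_0}}\le\delta)\ge\exp(-\delta^{-\kappa})\quad\text{for small }\delta .
\]
Indeed, let $L$ be a large power of $\delta^{-1}$. By Markov's inequality, the modes $|k|>L$ have norm at most $\delta/2$ with probability at least $\frac12$. Independently, $|g_k|\le\delta/(4L)$ for all $|k|\le L$ with probability at least $(c\delta/L)^{4L+2}$.

Choose $0<\sigma\le\sigma_0$ with $6\sigma\kappa\le1$, and let
\[
A_n=V_n(0)+\{\|Y\|_{H^\sigma}\le n^{-6\sigma}\}.
\]
For large $n$ we have $A_n\subset\{M\le m\}$. By \eqref{CM} and $2s>1$,
\[
\log\mu_s(A_n)\ge-\|V_n(0)\|_{H^s}^2-n=-n^{2s}\big(|a(0)|_s^2+o(1)\big).
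\]
By Lemma \ref{lem:noise}, $\Phi(t)A_n$ is contained in
\[
B_n=\{u:\ |u_{nk}|\ge|a_k(t)|-Cn^{-6\sigma}\text{ for all }k\}.
\]
Since $\mathbb P(|g_k|\ge r)=e^{-r^2}$, we have for each fixed $L$
\[
\log\mu_s(B_n)\le-n^{2s}\Big(\sum_{|k|\le L}|k|^{2s}|a_k(t)|^2-o(1)\Big).
\]
H\"older's inequality gives $\mu_s(A_n)\le\int_{B_n}G\,d\mu_s\le\|G\|_{L^p}\,\mu_s(B_n)^{1-1/p}$. Letting $n\to\infty$ and then $L\to\infty$, we obtain
\[
|a(t)|_s^2\le\frac p{p-1}|a(0)|_s^2 .
\]
This contradicts Proposition \ref{prop:RS}.
\end{proof}

\section{Densities in $L^p$ under an energy cutoff}\label{sec:energy}

We use Bernstein's inequality for sums of independent exponential variables in the following form. If $\alpha>\frac12$, $\delta>0$, $\lambda\ge1$ and $S\subset\{|k|>\delta\lambda\}$, then
\begin{equation}\label{bern}
\mathbb P\Big(\Big|\sum_{k\in S}\jb k^{-\alpha}(|g_k|^2-1)\Big|>C_{\alpha,\delta}\,\lambda^{1-\alpha}\Big)\le e^{-\lambda}.
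\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
Throughout, $\sigma<s-\frac12$ is close to $s-\frac12$. For $s>\frac54$, the martingale $\sum_{|k|\le N}\jb k^{2-2s}(|g_k|^2-1)$ is bounded in $L^2$. Hence $\cE_N\to\cE=:\cE_\infty$ almost surely. We first show that
\begin{equation}\label{dom}
\sup_{N'\in\N\cup\{\infty\}}\int_{\{\cE_{N'}\le R\}}\exp\Big(p\sup_{N\le N'}|\Delta_N(-t,u)|\Big)d\mu_s<\infty\qquad\text{for }s>\tfrac54 .
\end{equation}
Constants may depend on $R$ and $t$. We use that the $\Pi_N$ are uniformly bounded on $L^6$.

\smallskip\noindent\emph{Step 1: the range $\frac54<s\le\frac32$.}
Apply \eqref{bern} with $\alpha=2s-2\sigma>1$ and with $\alpha=2s-2>\frac12$. Outside a set of measure $2e^{-\lambda}$,
\[
\|(1-\Pi_\lambda)u\|_{H^\sigma}^2\lesssim\lambda^{1+2\sigma-2s},\qquad\sum_{\lambda<|k|\le N'}\jb k^2\big(|u_k|^2-\jb k^{-2s}\big)\ge-C\lambda^{3-2s}.
\]
If in addition $\cE_{N'}(u)\le R$ and $\lambda$ is large, then
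\[
\|\Pi_\lambda\Pi_{N'}u\|_{H^1}^2+\|\Pi_{N'}u\|_{L^6}^6\lesssim\lambda^{3-2s}\log\lambda .
\]
Take $L=\lambda^{3/4}$. Since $\sigma<1$,
\[
\|(1-\Pi_\lambda)u\|_X^2\lesssim L^{2-2\sigma}\lambda^{1+2\sigma-2s}\le\lambda^{3-2s}.
\]
Thus, for every $N\le N'$, the first two assumptions of Proposition \ref{prop:apriori} hold with $E=C\lambda^{3-2s}\log\lambda\le\lambda^{1/2}$ and $m=E^{1/3}$. So does the third, because $m^2E^2\le\lambda^{4/3}$ and $L^2=\lambda^{3/2}$. We get
\[
\sup_{N\le N'}|\Delta_N(-t,u)|\lesssim\lambda^{\frac34(2s-2)+3-2s}\log\lambda=\lambda^{1-\frac{s-1}2}\log\lambda .
\]
This is $o(\lambda)$, and \eqref{dom} follows.

\smallskip\noindent\emph{Step 2: the range $s>\frac32$.}
On $\{\cE_{N'}\le R\}$, the solutions $v=\Pi_N\Phi_N(\tau)u$ with $N\le N'$ are bounded in $H^1$. Choose $\rho$ with $\max(1,\frac s2,s-1)<\rho<\sigma$. Apply \eqref{RQ} with $L=1$ and with $\rho$ in place of $\sigma$, so that $Z=H^1$. This gives $|\Delta_N(-t,u)|\lesssim\sup_{|\tau|\le|t|}\|v(\tau)\|_{H^\rho}^2$. Since $\|F(v)\|_{H^\rho}\lesssim\|v\|_{H^\rho}$, Gronwall's lemma and interpolation with $H^1$ yield
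\[
|\Delta_N(-t,u)|\lesssim\|v(0)\|_{H^\rho}^2\lesssim\|u\|_{H^\sigma}^{2(\rho-1)/(\sigma-1)}.
\]
The exponent is less than $2$, so \eqref{dom} follows from Fernique's theorem.

\smallskip\noindent\emph{Step 3: conclusion for $s>\frac54$.}
The uniform bound is \eqref{dom} with $N'=N$. Convergence in $L^p(\mu_{s,R})$ follows from \eqref{dom} with $N'=\infty$ and dominated convergence.

It remains to see that $\cE\circ\Phi(t)=\cE$ almost surely, which is classical for $s>\frac32$. Otherwise take $\frac34<\sigma<1$, and apply \eqref{nf} and \eqref{RQ} to $\phi=(1-\chi_L)\jb\xi^2$, with $\gamma=0$. Here $\|v\|_X^2=O_u(L^{2-2\sigma})$. Along the truncated solutions, the quantity
\[
E_{\chi_L\jb\xi^2}(v)+\tfrac13\|v\|_{L^6}^6=M(v)+H(v)-E_\phi(v)
\]
therefore varies by $O_u(L^{-2+\eps+6(1-\sigma)})$, which tends to zero as $L\to\infty$. Let $N\to\infty$, then subtract $\sum_k\chi_L(k)\jb k^{2-2s}$ and let $L\to\infty$. By Abel summation, the limit is $\cE$ wherever $\cE_N$ converges. By Theorem \ref{thm1}, this is almost surely the case both at $u$ and at $\Phi(t)u$.

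\smallskip\noindent\emph{Step 4: the range $1<s\le\frac54$.}
Now $\varsigma_N^2:=\sum_{|k|\le N}\jb k^{4-4s}\to\infty$. For fixed $K$, the variable $\cE_N/\varsigma_N$ differs from
\[
\varsigma_N^{-1}\sum_{K<|k|\le N}\jb k^{2-2s}(|g_k|^2-1)
\]
by a term that tends to zero in probability. This sum is independent of the modes $|k|\le K$, and it is asymptotically standard normal by Lindeberg's theorem. Hence $\int_{\{\cE_N\le R\}}f\,d\mu_s\to\frac12\int f\,d\mu_s$ for bounded $f$ depending on finitely many modes, and then for all $f\in L^1(\mu_s)$. Since $G_{s,N}\to G_s$ pointwise, for every $\Lambda>0$
\[
\liminf_{N\to\infty}\int_{\{\cE_N\le R\}}G_{s,N}^p\,d\mu_s\ge\frac12\int\min(G_s,\Lambda)^p\,d\mu_s .
\]
By Theorem \ref{thm2}, the right side tends to infinity with $\Lambda$.
\end{proof}

\section{The Gibbs exponent}\label{sec:gibbs}

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $\beta=\frac{p-1}3$, so that $p<p_m$ means $16\beta m^2<1$. By conservation of mass,
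\begin{equation}\label{G1}
\int_{\{M\le m\}}G_1(t,u)^p\,d\mu_1=\int_{\{M\le m\}}\exp\big(\beta\|u\|_{L^6}^6-\beta\|\Phi(t)u\|_{L^6}^6\big)\,d\mu_1 .
\end{equation}
The sharp Gagliardo--Nirenberg inequality on $\R$ \cite{We} reads $\int|f|^6\le\frac4{\pi^2}(\int|f|^2)^2\int|f'|^2$. With the measure $\frac{dx}{2\pi}$, the constant becomes $16$. For $f\in H^1(\T)$, apply it to $(|f|-\min|f|)_+$, cut at a minimum point and extended by zero. This gives
\begin{equation}\label{GNT}
\|f\|_{L^6}\le\big(16M(f)^2\|f'\|_{L^2}^2\big)^{1/6}+M(f)^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 1: the range $p<p_m$.}
We drop the negative term in \eqref{G1}. What remains is the partition function of the focusing Gibbs measure of \cite{LRS,OST}; we recall why it is finite. Fix $\delta>0$ and let $L=\delta'\lambda$. We have
\[
\int\exp\Big(\frac{\|\Pi_Lu\|_{H^1}^2}{1+\delta}\Big)d\mu_1\le(1+\delta^{-1})^{2L+1}.
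\]
So if $\delta'$ is small and $\lambda$ is large, then $\|\Pi_Lu\|_{H^1}^2\le(1+2\delta)\lambda$ outside a set of measure $e^{-\lambda}$. By \eqref{bern}, $\|(1-\Pi_L)u\|_{L^6}\lesssim\|(1-\Pi_L)u\|_{H^{1/3}}\lesssim1$ outside another such set. With \eqref{GNT}, we obtain for large $\lambda$
\[
\mu_1\big(M\le m,\ \|u\|_{L^6}^6>16m^2(1+3\delta)\lambda\big)\le2e^{-\lambda}.
\]
Taking $\delta$ small proves the first assertion.

\smallskip\noindent\emph{Step 2: reduction for $p>p_m$.}
By sharpness of the constant, there are $f\in C_c^\infty(\R)$ and $c>0$ such that $V_N=N^{1/2}f(Nx)$, $|x|\le\pi$, satisfies for large $N$
\[
M(V_N)<m,\qquad\beta\|V_N\|_{L^6}^6-\|V_N\|_{H^1}^2\ge2cN^2 .
\]
Let $A_N=V_N+\{\|Y\|_{H^{1/3}}\le\delta\}$, with $\delta$ fixed so that $A_N\subset\{M\le m\}$. Let $\nu_N$ be $\mu_1$ conditioned on $A_N$. On $A_N$ we have $\|u\|_{L^6}^6=\|V_N\|_{L^6}^6+O(N^{5/3})$. By \eqref{CM} and Jensen's inequality, the logarithm of \eqref{G1} is at least
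\[
cN^2-\beta\int\|\Phi(t)u\|_{L^6}^6\,d\nu_N
\]
for large $N$. We claim that for every $T>0$
\begin{equation}\label{mor}
\int_{-T}^T\int\|\Phi(t)u\|_{L^6}^6\,d\nu_N\,dt\lesssim N^{8/5}.
\end{equation}
Granting this, the inner integral is $o(N^2)$ along $N=2^j$ for almost every $t$, so \eqref{G1} is infinite. Using countably many values of $p$ and $m$ then completes the proof.

\smallskip\noindent\emph{Step 3: proof of \eqref{mor}.}
We have $\nu_N\le e^{CN^2}e^{-\frac13\|u\|_{L^6}^6}\mu_1$. Invariance of the Gibbs measure gives $\Phi(t)_\#\nu_N\le e^{CN^2}\mu_1$ for all $t$. So every fixed moment under $\Phi(t)_\#\nu_N$ is controlled by the $L^{N^2}(\mu_1)$ norm. For $c_k\ge0$, the $L^{N^2}$ norm of $\sum c_k|g_k|^2$ is $O(\sum c_k+N^2\sup c_k)$.

Write $u(t)=\Phi(t)u$, $v=\Pi_{N^2}u(t)$ and $u_\ell=\Pi_{N^2/5}u(t)$. In every $L^r(\nu_N)$ with $r$ fixed, uniformly in $t$, we obtain
\[
\|v\|_{H^1}\lesssim N,\qquad\|u(t)-u_\ell\|_{H^{2/5}}\lesssim N^{-1/5},\qquad\|u(t)\|_{H^{2/5}}\lesssim N^{2/5}.
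\]
The last bound follows from the first two by interpolation with the mass. The function $v$ solves $i\p_tv+\p_x^2v=F(v)+e$, where
\[
e=\Pi_{N^2}\big(F(u(t))-F(u_\ell)\big)-\big(F(v)-F(u_\ell)\big).
\]
Since $H^{2/5}\subset L^{10}$, we have $\|e\|_{L^2}\lesssim N^{7/5}$ in the same sense.

We now use a periodic form of the interaction Morawetz identity \cite{PV}. With $\rho=|v|^2$ and $j=\Im(\bar vv_x)$,
\begin{align*}
\p_t\rho&=-2j_x+2\Im(\bar ve),\\
\p_tj&=-\p_x\big(2|v_x|^2-\tfrac12\rho_{xx}+\tfrac23\rho^3+\Re(\bar ve)\big)+2\Re(\bar ev_x).
\end{align*}
Let $I=\int j\,\p_x^{-1}(\rho-M(v))$, where $\p_x^{-1}$ is the primitive of mean zero. Then $|I|\lesssim_m\|v\|_{H^1}$. Using $\|v\|_{L^\infty}^2\lesssim_m\|v\|_{H^1}$, we get
\[
\frac{dI}{dt}=\int\Big(2(\rho|v_x|^2-j^2)+\tfrac12\rho_x^2+\tfrac23\rho^4\Big)+O_m\big(\|v\|_{H^1}^2+\|v\|_{H^1}\|e\|_{L^2}\big).
\]
As $j^2\le\rho|v_x|^2$, this yields $\int_{-T}^T\int\|v\|_{L^8}^8\,d\nu_N\,dt\lesssim N^{12/5}$. Finally,
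\[
\|v\|_{L^6}^6\le m^{1/3}\|v\|_{L^8}^{16/3},\qquad\|u(t)-v\|_{L^6}\lesssim\|u(t)-u_\ell\|_{H^{2/5}},
\]
and H\"older's inequality gives \eqref{mor}.
\end{proof}

\section{Proof of the multilinear estimate}\label{sec:multi}

We order six frequencies as $|\xi_{(1)}|\ge\dots\ge|\xi_{(6)}|$. The corresponding bound in \cite{K1} involves $\xi_{(3)}^2$. The improvement below reflects an observation of \cite{K2}: in a resonance, the third and fourth frequencies are comparable.

\begin{lem}\label{lem:symbol}
Let $\phi\in C^2(\R)$ and $\vec\xi\in\R^6$ with $\xi_1-\xi_2+\dots-\xi_6=0$. Put $S=\sup_{|\zeta|\le3|\xi_{(1)}|}|\phi''(\zeta)|$. Then
\[
|\psi_\phi|\lesssim S\big(|\Omega|+|\xi_1-\xi_2||\xi_3-\xi_2|\big)\qquad\text{and}\qquad|\psi_\phi|\lesssim S\big(|\Omega|+\xi_{(4)}^2\big).
\]
\end{lem}

\begin{proof}
For real $a,b,c$,
\[
\phi(a)-\phi(b)+\phi(c)-\phi(a-b+c)=-(a-b)(c-b)\iint_{[0,1]^2}\phi''\big(b+\alpha(a-b)+\beta(c-b)\big)\,d\alpha\,d\beta .
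\]
Apply this to $(\xi_1,\xi_2,\xi_3)$ and to $(\xi_4,\xi_5,\xi_6)$, which have the same alternating sum. With $\omega_1=(\xi_1-\xi_2)(\xi_3-\xi_2)$ and $\omega_2=(\xi_4-\xi_5)(\xi_6-\xi_5)$, we get $|\psi_\phi|\le S(|\omega_1|+|\omega_2|)$ and $\Omega=2(\omega_2-\omega_1)$. This proves the first bound.

If the three smallest frequencies do not all have the same signature, we may assume by symmetry that they are $\xi_1,\xi_2,\xi_3$, and the second bound follows. Otherwise $|\Omega|\ge\xi_{(1)}^2-3\xi_{(4)}^2$. It then suffices to use $|\psi_\phi|\lesssim S\xi_{(1)}^2$, which holds because $\psi_\phi$ vanishes for affine $\phi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:multi}]
If $\psi_\phi\ne0$, then $|k_{(1)}|\ge L$ and $|k_{(2)}|\ge|k_{(1)}|/5$. With $\varrho=|k_{(1)}|/L\geq1$, we thus have $\omega(k_{(1)})\omega(k_{(2)})\sim L^2\varrho^{2\sigma}$. Also
\[
k_{(4)}^2\lesssim\varrho^{2(1-\sigma)_+}\omega_Z(k_{(3)})\omega_Z(k_{(4)}).
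\]
Put $\delta=2\sigma-\gamma-2(1-\sigma)_+>0$. Lemma \ref{lem:symbol} gives
\[
\frac{|\psi_\phi|}{\jb\Omega}\lesssim L^{-2}\omega(k_{(1)})\omega(k_{(2)})\Big(1+\varrho^{-\delta}\frac{\omega_Z(k_{(3)})\omega_Z(k_{(4)})}{\jb\Omega}\Big).
\]
The first term is handled by the Cauchy--Schwarz inequality in $k_{(1)},k_{(2)}$.

For the second, we argue as in \cite[Section 9]{K1}. Let $f^1,\dots,f^6$ have frequencies $O(K)$. The sum $\sum_{\Omega=\kappa}\prod|f^j_{k_j}|$ is a Fourier coefficient, on $\T^2$, of a product of six linear waves. By Bourgain's $L^6$ estimate \cite{B93}, it is $O(K^{\eps/2}\prod\|f^j\|_{L^2})$, uniformly in $\kappa$. Summing over $|\kappa|\lesssim K^2$ gives
\[
\sum\jb\Omega^{-1}\prod|f^j_{k_j}|\lesssim K^\eps\prod\|f^j\|_{L^2}.
\]
We apply this to the weighted functions on each dyadic block $|k_{(1)}|\sim K\gtrsim L$. Assuming, as we may, that $\eps<\delta$, we conclude with $\sum_K(K/L)^{-\delta}K^\eps\lesssim L^\eps$.
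\end{proof}

\section{The continuous limit of the resonant system}\label{sec:limit}

From now on, functions are defined on $\R$, with Lebesgue measure. We write $D=-i\p_x$ and $\|\cdot\|=\|\cdot\|_{L^2(\R)}$. The continuous resonant equation is
\begin{equation}\label{CR}
i\p_Tf=\cT(f):=A_ff,\qquad A_f:=\int_\R e^{-i\tau\p_x^2}\,|e^{i\tau\p_x^2}f|^4\,e^{i\tau\p_x^2}\,d\tau .
\end{equation}
Its Hamiltonian is $\mathcal H(f)=\|e^{i\tau\p_x^2}f\|_{L^6(\R^2)}^6$. We recall its basic properties; see \cite{Fe}.
\begin{itemize}
\item By the Strichartz inequality, $\cT$ is a bounded quintic form on $L^2$. The flow is global, and Lipschitz on bounded sets for bounded times.
\item $\mathcal H$ is invariant under phase rotations, translations, modulations, unitary dilations, multiplication by $e^{i\beta x^2/2}$, and the Fourier transform. Each such map $U$ commutes with the flow, and $A_{Uf}=UA_fU^{-1}$.
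\item The flow preserves the Schwartz space, and it conserves $\mathcal H(f)$, $\|f\|$, $\|Df\|$ and $\|xf\|$.
\end{itemize}

\begin{prop}\label{prop:CR}
Let $s>\frac12$, $s\ne1$ and $\Lambda>0$. There are a Schwartz solution $f$ of \eqref{CR} and a time $T>0$ such that $\||D|^sf(T)\|>\Lambda\||D|^sf(0)\|$.
\end{prop}

We prove this in Section \ref{sec:CR}. Here we deduce Proposition \ref{prop:RS} from it. The passage from the lattice to the continuum follows the idea of \cite{FGH,BGHS}.

For $y=(y_1,y_2)$ and $z=(z_1,z_2)$, let
\[
\cN[a](k;y,z)=a(k+y_1+y_2)\,\bar a(k+y_1+y_2+z_1)\,a(k+y_2+z_1)\,\bar a(k+y_2+z_2)\,a(k+z_2).
\]
The five arguments parametrize bijectively the solutions of $k_1-k_2+k_3-k_4+k_5=k$, over $\Z$ or over $\R$, and $\Omega=-2y\cdot z$. So the right side of \eqref{RS} is
\[
\cT_\Z(a)_k:=\sum_{y,z\in\Z^2,\ y\cdot z=0}\cN[a](k;y,z).
\]
Similarly, with $e_\theta=(\cos\theta,\sin\theta)$ and a constant $c_0>0$,
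\begin{equation}\label{TF}
\widehat{\cT(f)}(\xi)=c_0\int_0^\pi\iint_{\R^2}\cN[\widehat f\,](\xi;\alpha e_\theta,\beta e_\theta^\perp)\,d\alpha\,d\beta\,d\theta .
\end{equation}
Fix $d\ge s+5$. For $N\ge2$, let $\|a\|_N=\sup_k\jb{k/N}^d|a_k|$ and $(S_Nf)_k=\widehat f(k/N)$.

\begin{lem}\label{lem:limit}
The quintic form $(N^2\log N)^{-1}\cT_\Z$ is bounded for $\|\cdot\|_N$, uniformly in $N$. There is $c_*>0$ such that
\[
\big\|(c_*N^2\log N)^{-1}\cT_\Z(S_Nf)-S_N\cT(f)\big\|_N\longrightarrow0\quad\text{as }N\to\infty,
\]
uniformly for $f$ in compact subsets of the Schwartz space.
\end{lem}

\begin{proof}
A solution of $y\cdot z=0$ with $y\ne0$ has the form $y=\alpha w$, $z=\beta w^\perp$. Here $\alpha,\beta\in\Z$, and $w\in\Z^2$ is primitive and unique up to sign. Consider any cube of side $N$ in $\Z^4$. It contains $O(N^2)$ solutions with $y=0$. It contains $O(N^2)$ solutions with $|w|>N$, since each $y$ then leaves $O(1)$ choices of $z$. Each $w$ with $|w|\le N$ gives $O(N^2/|w|^2)$ solutions. The total is $O(N^2\log N)$.

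We have $\jb{k/N}^d\lesssim\sum_j\jb{k_j/N}^d$. For fixed $k$ and $j$, the four remaining frequencies are an invertible affine function of $(y,z)$. Summing over cubes, with $d>4$, gives the first assertion.

The same bound holds with $d+1$ in place of $d$, and $\cT(f)$ is a Schwartz function. So, for the second assertion, it suffices to consider $|k|\le CN$ for each fixed $C$. Then $\Psi=\cN[\widehat f\,](k/N;\cdot,\cdot)$ stays in a compact subset of $\mathcal S(\R^4)$. The terms with $y=0$ or $|w|>N$ contribute $O(N^2)$. For $|w|\le N$, comparison with an integral gives
\[
\sum_{\alpha\ne0,\ \beta}\Psi\Big(\frac{\alpha w}N,\frac{\beta w^\perp}N\Big)=\frac{N^2}{|w|^2}\iint\Psi\Big(\frac{\alpha w}{|w|},\frac{\beta w^\perp}{|w|}\Big)d\alpha\,d\beta+O\Big(\frac N{|w|}\Big).
\]
The errors add up to $O(N^2)$. Primitive vectors have density $6/\pi^2$ in every sector. Hence, by partial summation, the main terms add up to
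\[
\frac6{\pi^2}N^2\log N\Big(\int_0^\pi\iint\Psi(\alpha e_\theta,\beta e_\theta^\perp)\,d\alpha\,d\beta\,d\theta+o(1)\Big).
\]
We conclude by \eqref{TF}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:RS}]
Take $f$ and $T$ from Proposition \ref{prop:CR}. Let $b$ solve
\[
i\dot b=(c_*N^2\log N)^{-1}\cT_\Z(b),\qquad b(0)=S_Nf(0).
\]
By Lemma \ref{lem:limit} and Gronwall's lemma, $b$ exists on $[0,T]$ for large $N$, and $\|b(T)-S_Nf(T)\|_N\to0$. Hence $N^{-2s-1}|b|_s^2\to\||D|^sf\|^2$ at the times $0$ and $T$.

Define $\vartheta>0$ by $\vartheta^4c_*N^2\log N=T/t$. Then $a(\tau)=\vartheta\,b(\tau T/t)$ is a regular solution of \eqref{RS} on $[0,t]$, and $|a(t)|_s>\Lambda|a(0)|_s$ for large $N$. Moreover $\|a(0)\|_{\ell^2}^2\lesssim\vartheta^2N\lesssim(\log N)^{-1/2}$, which is less than $m$ for large $N$.
\end{proof}

\section{A wave packet orbiting a Gaussian}\label{sec:CR}

\subsection{Tools}
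Let $\cG=\{e^{ax^2+bx+c}:a,b,c\in\mathbb C,\ \Re a<0\}$, $h_0=\pi^{-1/4}e^{-x^2/2}$ and $\lambda_0=12^{-1/2}$. By Foschi \cite{Fo}, $\mathcal H(f)\le\lambda_0\|f\|^6$, with equality on $\cG$. In particular, if $h\in\cG$ and $\|h\|=1$, then $e^{-i\lambda_0T}h$ solves \eqref{CR}. We need the quadratic stability of these maximizers \cite{DMR,GN}: there is $c>0$ such that
\begin{equation}\label{stab}
\lambda_0\|f\|^6-\mathcal H(f)\ge c\|f\|^4\dist(f,\cG)^2\qquad\text{whenever }\dist(f,\cG)\le c\|f\|.
\end{equation}

Let $\Gamma=\{\vec\xi\in\R^6:\xi_1-\xi_2+\dots-\xi_6=0,\ \Omega=0\}$. It carries a positive measure $d\gamma$ for which the space-time integral of six linear waves, with alternating conjugations, equals $\int_\Gamma\widehat{f_1}\,\overline{\widehat{f_2}}\cdots\overline{\widehat{f_6}}\,d\gamma$.

Given $\rho\ge1$, call $f_j$ \emph{high} if $\widehat{f_j}$ is supported in $|\xi|\ge\rho/2$. Call it \emph{low} if $\widehat{f_j}$ is supported in $|\xi|\le\rho/4$ and is $O(1)$ in $L^1\cap L^2$. Then
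\begin{equation}\label{bil}
\int_\Gamma\prod_{j=1}^6|\widehat{f_j}|\,d\gamma\lesssim\rho^{-\nu}\prod_{f_j\text{ not low}}\|f_j\|,\qquad\nu=\begin{cases}0&\text{in all cases,}\\ \frac14&\text{with one high and one low factor,}\\ \frac12&\text{with one high and two low factors,}\\ 1&\text{with two high and four low factors.}\end{cases}
\end{equation}
To see this, we may assume $\widehat{f_j}\ge0$. Every linear wave is in $L^6(\R^2)$, and a low one is in $L^\infty$. By the standard bilinear estimate, the product of a high wave $f_j$ and a low wave is $O(\rho^{-1/2}\|f_j\|)$ in $L^2(\R^2)$. By interpolation with $L^6$, it is $O(\rho^{-1/4}\|f_j\|)$ in $L^3(\R^2)$. H\"older's inequality now gives \eqref{bil}.

\subsection{The flux at high frequency}
The next lemma says that, on average over one period $T_0=2\pi/\lambda_0$, the high frequencies feel only the linear potential created by the Gaussian.

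\begin{lem}\label{lem:flux}
Let $\cK\subset\cG$ be a compact set of Gaussians of norm one, and let $C_1>0$. Let $\phi$ be a smooth real function that vanishes on $(-\infty,\frac14]$, with $\phi'$ compactly supported, and put $B=\phi(D/K)$. Let $f$ be a Schwartz solution of \eqref{CR} with $\|f(0)\|_{H^1}\le C_1$ and $\|f(0)-h\|\le C_1/K$ for some $h\in\cK$. Set $r(T)=f(T)-e^{-i\lambda_0T}h$. Then, as $K\to\infty$, uniformly in $f$ and $h$,
\begin{gather}
\sup_{0\le T\le T_0}\|\one_{|D|\ge K^{3/5}}(r(T)-r(0))\|\lesssim K^{-8/5},\label{slow}\\
\Big[\jb{Bf,f}\Big]_{T=0}^{T=T_0}=3\int_0^{T_0}\jb{i[A_h,B]r,r}\,dT+o(K^{-5}).\label{flux}
\end{gather}
\end{lem}

\begin{proof}
On $[0,T_0]$ we have $\|r\|\lesssim K^{-1}$ and $\|r\|_{H^1}\lesssim1$. We insert $f=e^{-i\lambda_0T}h+r$ in the multilinear forms below. Up to errors $O(K^{-100})$, the frequencies carried by $h$ may be restricted to $|\xi|\le K^{1/100}$. The factors $h$ are then low.

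Let $\rho=K^{3/5}$, and pair $\cT(f)$ with a unit vector whose frequencies lie in $|\xi|\ge\rho$. The term with no factor $r$ vanishes. In a term with one factor $r$, that factor is high, and \eqref{bil} gives $O(\rho^{-1}K^{-1})$. The other terms are $O(K^{-2})$. This proves \eqref{slow}.

Next, with $\psi=\psi_{\phi(\cdot/K)}$,
\[
\frac d{dT}\jb{Bf,f}=2\Im\jb{\cT(f),Bf}=-\frac13\Im\int_\Gamma\psi\,\widehat f(\xi_1)\overline{\widehat f(\xi_2)}\cdots\overline{\widehat f(\xi_6)}\,d\gamma .
\]
The symbol $\psi$ is bounded. It vanishes unless some frequency is at least $K/4$, and that frequency must be carried by $r$. So \eqref{bil} applies with $\rho=K/2$. By Lemma \ref{lem:symbol}, we also have $|\psi|\lesssim K^{-2}\xi_{(4)}^2$ on $\Gamma$. We sort the terms according to the number $n$ of factors $r$.

\begin{itemize}
\item If $n\le1$, or if $n=2$ and the two factors $r$ have the same signature, the equations of $\Gamma$ exclude a large frequency. These terms vanish.
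\item The remaining terms with $n=2$ give $6\Im\jb{A_hr,Br}=3\jb{i[A_h,B]r,r}$.
\item If $n=3$, then $|\xi_{(4)}|\le K^{1/100}$. The contribution is $O(K^{-2+1/50}K^{-1/2}K^{-3})$.
\item If $n=5$, the contribution is $O(K^{-1/4}K^{-5})$. If $n=6$, it is $O(K^{-6})$.
\item If $n=4$ and the two factors $h$ have opposite signatures, place them in slots $1$ and $2$. The first bound of Lemma \ref{lem:symbol} gives $|\psi|\lesssim K^{-2+1/50}\jb{\xi_3}$. The contribution is $O(K^{-2+1/50}K^{-1/2}\|r\|_{H^1}K^{-3})$.
\end{itemize}
The terms in the last three items are all $o(K^{-5})$.

There remains the case $n=4$ where both factors $h$ have the same signature. If some $r$ has frequency less than $K^{3/5}$ in absolute value, then $|\xi_{(4)}|\le K^{3/5}$. The contribution is then $O(K^{-4/5}K^{-1/2}K^{-4})=o(K^{-5})$. Otherwise, \eqref{slow} lets us replace each $r(T)$ by $r(0)$, at the cost $O(K^{-1/2}K^{-3}K^{-8/5})=o(K^{-5})$. What is left is the imaginary part of a constant times $e^{\pm2i\lambda_0T}$, whose integral over $[0,T_0]$ is zero.
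\end{proof}

\subsection{The symbol of the potential}
We use the Weyl quantization $\Op$, the composition formula for symbols with bounded derivatives, and the Calder\'on--Vaillancourt theorem \cite[Chapter 4]{Zw}.

The Weyl symbol of $A_h$ is $a_h(x,\xi)=\int|e^{i\tau\p_x^2}h|^4(x+2\tau\xi)\,d\tau$. We have
\[
|e^{i\tau\p_x^2}h_0|^4=\frac1{\pi(1+4\tau^2)}\exp\Big(-\frac{2x^2}{1+4\tau^2}\Big),
\]
and the substitution $2\tau=\tan\theta$ gives
\[
a_{h_0}(x,\xi)=\alpha\big(\sqrt{x^2+\xi^2}\big),\qquad\alpha(\rho)=\frac1{2\pi}\int_0^\pi e^{-2\rho^2\sin^2\theta}\,d\theta .
\]
For $\rho\ge1$, differentiation under the integral shows that $|\alpha^{(j)}(\rho)|\lesssim_j\rho^{-1-j}$ and $-\alpha'(\rho)\gtrsim\rho^{-2}$.

Every Gaussian of norm one is obtained from $h_0$ by symmetries. So $a_h$ is $a_{h_0}$ composed with an affine symplectic map, which stays in a compact set when $h\in\cK$. Uniformly for $h\in\cK$, we conclude that
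\begin{equation}\label{symb}
|\nabla^ja_h(x,\xi)|\lesssim_j\jb{(x,\xi)}^{-1-j},\qquad-\p_\xi a_h(0,\xi)\gtrsim\xi^{-2}\quad\text{for large }\xi>0 .
\end{equation}

Let $\phi$ be as in Lemma \ref{lem:flux}. For $\beta\in\{-1,0,1\}$, put
\[
B_\beta=e^{-i\beta x^2/2}\phi(D/K)e^{i\beta x^2/2}=\Op\big(\phi((\xi+\beta x)/K)\big).
\]
Write $\Op_K(q)=\Op(q(x/K,\xi/K))$. Then, in operator norm on $L^2$,
\begin{equation}\label{comm}
i[A_h,B_\beta]=K^{-3}\Op_K(q_\beta)+O(K^{-7}),
\end{equation}
where
\[
q_\beta(x,\xi)=K^2\phi'(\xi+\beta x)\,(\beta\p_\xi a_h-\p_xa_h)(Kx,K\xi).
\]
Indeed, derivatives of order $j\ge1$ of the symbol of $B_\beta$ are $O(K^{-j})$, and they are supported in $|(x,\xi)|\gtrsim K$. By \eqref{symb}, the term of order $j$ in the Moyal expansion is therefore $O(K^{-1-2j})$, with all its derivatives. The terms of even order cancel in the commutator, and the remainder of order $7$ is $O(K^{-7})$. By \eqref{symb} again, $q_\beta$ and all its derivatives are bounded uniformly in $K$ and $h\in\cK$.

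Finally, suppose that $q$ is bounded with all its derivatives. Then $q(x,\xi)=q(0,\xi)+x\tilde q(x,\xi)$, with $\tilde q$ of the same kind, and $\Op_K(x\tilde q)=\Op_K(\tilde q)\frac xK+O(K^{-2})$. Hence
\begin{equation}\label{freeze}
\big|\jb{\Op_K(q)r,r}-\jb{q(0,D/K)r,r}\big|\lesssim K^{-1}\|xr\|\|r\|+K^{-2}\|r\|^2 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:CR}}
Suppose that $\||D|^sf(T)\|\le\Lambda\||D|^sf(0)\|$ for all Schwartz solutions and all $T>0$. The Fourier transform is a symmetry, so the same holds with $|x|^s$ in place of $|D|^s$. Consider the solution with
\[
f(0)=h_0+\eps e^{iKx}h_0,\qquad\eps=\eta/K .
\]
If $s>1$ we take $\eta=1$. If $s<1$, the number $\eta\ge1$ will be chosen large. In both cases $K\to\infty$ with $\eta$ fixed, and $o(\cdot)$ refers to this limit. The constants $c,c_1,C$ below depend on $s$ and $\Lambda$, but not on $\eta$ or $K$.

\smallskip\noindent\emph{Step 1: a priori bounds.}
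Let $s_+=\max(s,1)$ and $s_-=\min(s,1)$. For large $K$ and all $T\ge0$,
\begin{equation}\label{apr}
\|f(T)\|_{H^1}\le C\eta,\qquad\||x|^{s_+}f(T)\|+\||D|^{s_-}f(T)\|\le C .
\end{equation}
The bounds with exponent $1$ come from the conservation laws. The one with exponent $s$ comes from our assumption, together with $\eps K^s\le1$ when $s<1$.

The deficit $\lambda_0\|f\|^6-\mathcal H(f)$ is conserved. It is $O(\eps^2)$, being a nonnegative polynomial on $L^2$ that vanishes at $h_0$. By \eqref{stab} and continuity, $\dist(f(T),\cG)\le C\eps$ for all $T$. For $T_j=jT_0$, $j\geq1$, choose $h_j\in\cG$ of norm one with $\|f(T_j)-h_j\|\le C\eps$.

By \eqref{apr}, at least half of the mass of $h_j$ lies in a fixed bounded interval, and the same is true of $\widehat{h_j}$. So the centres and variances of $|h_j|^2$ and $|\widehat{h_j}|^2$ are bounded. Hence all the $h_j$ lie in a compact set $\cK$ that does not depend on $\eta$ or $K$.

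On $[T_j,T_{j+1}]$, let $r(T)=f(T)-e^{-i\lambda_0(T-T_j)}h_j$. Then $\|r\|\le C\eps$. Interpolating with \eqref{apr} gives $\|xr\|\le C\eps^{1-1/s_+}$. Thus
\begin{equation}\label{kappa}
K^{-1}\|xr\|\|r\|\le C\kappa\eps^2,\qquad\kappa:=\eta^{-1}\eps^{1-1/s_+}.
\end{equation}
The number $\kappa$ can be made as small as we wish: by taking $K$ large if $s>1$, and by taking $\eta$ large if $s<1$.

By \eqref{apr}, Lemma \ref{lem:flux} applies on each interval $[T_j,T_{j+1}]$ to the solutions $e^{i\beta x^2/2}f$. So \eqref{flux} holds for each $B_\beta$, with an error $o(K^{-3}\eps^2)$ that is uniform in $j$.

\smallskip\noindent\emph{Step 2: the packet stays at frequency $K$.}
Fix a nondecreasing $\phi$ as in Lemma \ref{lem:flux}, with $\phi'(1)=1$. Put $n(T)=\jb{\phi'(D/K)f(T),f(T)}$, so that $n(0)=(1+o(1))\eps^2$. Apply \eqref{flux} and \eqref{comm} with $\phi'$ in place of $\phi$ and $\beta=0$. This gives
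\[
|n(T_{j+1})-n(T_j)|\le CK^{-3}\eps^2 .
\]
So there is $c_1>0$ such that $n(T_j)\ge\eps^2/2$ for $j\le j_*:=\lfloor c_1K^3\rfloor$. Since the $h_j$ are negligible at frequencies $\gtrsim K$, \eqref{slow} yields
\begin{equation}\label{persist}
\jb{\phi'(D/K)r(T),r(T)}\ge\eps^2/4\qquad\text{for }0\le T\le T_{j_*}.
\end{equation}

\smallskip\noindent\emph{Step 3: the packet must drift in position.}
Let $J(T)=\jb{(B_{-1}-B_1)f(T),f(T)}$. We have $\|B_\beta h_j\|=O(K^{-100})$, and the symbol $\phi(\xi-x)-\phi(\xi+x)$ vanishes at $x=0$. So \eqref{freeze} and \eqref{kappa} give
\begin{equation}\label{Jsmall}
|J(T_j)|\le(C\kappa+o(1))\eps^2\qquad\text{for all }j .
\end{equation}
On the other hand, by \eqref{symb} and the compact support of $\phi'$,
\[
(q_{-1}-q_1)(0,\xi)=-2K^2\phi'(\xi)\,\p_\xi a_{h_j}(0,K\xi)\ge c\,\phi'(\xi).
\]
Combining \eqref{flux}, \eqref{comm}, \eqref{freeze}, \eqref{kappa} and \eqref{persist}, we obtain for $j<j_*$
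\[
J(T_{j+1})-J(T_j)\ge K^{-3}\eps^2\big(c-C\kappa-o(1)\big).
\]
We sum over $j<j_*$ and compare with \eqref{Jsmall}. The result is
\[
c_1(c-C\kappa)\le C\kappa+o(1),
\]
which is false when $\kappa$ is small and $K$ is large. This contradiction proves Proposition \ref{prop:CR}, and with it Proposition \ref{prop:RS} and Theorem \ref{thm2}. \qed

\end{document}
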